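# Classification of electron-states: uniqueness, sharp existence range, and the ends of the bifurcation branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron-states are periodic traveling layer solutions of the one-dimensional Vlasov–Poisson equation. Roulley constructed them by bifurcation from flat strips and continued the branches up to a list of undecided alternatives. We classify all electron-states, assuming no smallness, symmetry or regularity. There is at most one for given mean velocities, speed and minimal period, and we determine exactly when it exists. Every branch bifurcating from a flat strip is a graph over its parameter, so loops do not occur. It ends either in a wave with a corner or, below a threshold that we identify, in a collision of the two boundaries. We also find branches detached from the flat strips.

## 1. Introduction

Consider
$$
\partial_tf+v\,\partial_xf-\partial_x\varphi\,\partial_vf=0,\qquad \partial_x^2\varphi=1-\int_{\mathbb R}f\,dv. \tag{1}
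$$
Let $a<b$, $\ell=b-a$ and $c\in\mathbb R$. A *traveling layer with data $(a,b,c)$* is a pair of bounded measurable functions $v_-<v_+$ (a.e.), with a common period and with means $a$ and $b$, such that
$$
f=\ell^{-1}\,\mathbf 1_{\{v_-(x-ct)<v<v_+(x-ct)\}}
$$
solves (1) in distributions, with $\varphi$ periodic in $x$. The layer is *flat* if $v_\pm$ are constant. The *electron-states* of [R1] are traveling layers of period $1$, and the $m$-symmetric ones have period $1/m$.

For $c\notin[a,b]$, let $0<A<B$ be the distances from $c$ to the endpoints of $[a,b]$. Thus
$$
B-A=\ell,\qquad AB=(c-a)(c-b).
$$

### Previous results

Roulley [R1, Theorem 1.1] proved that $m$-symmetric electron-states bifurcate from flat strips where $4\pi^2m^2AB=1$. He treats four families, in which the free parameter is (i) $c$, (ii) $b$, (iii) $a$, or (iv) $b=-a$. In [R1, Theorem 1.2] he continues each curve in a space of analytic functions. The continuation is a loop, or blows up, or has colliding boundaries, or degenerates. He expects that loops do not occur and that limiting states have corners. The same alternatives are left open in the two-species extension [R2].

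Layers solve the electron Euler–Poisson system with cubic pressure [BF], and their profile equation has a classical first integral. Coffey [C] used it to compute a maximal amplitude. For convex pressure laws, Noble, Rodrigues and Sun [NRS] observed that the waves with a fixed mass flux terminate in a peaked wave. So the existence of peaked profiles is known. Along that family, however, the period and the mean relative velocities vary, whereas the problem of [R1] prescribes them.

There are fixed-period results for other models. For the reduced Ostrovsky equation, Geyer and Pelinovsky [GP1, GP2] obtained uniqueness and the exact range of speeds. For the ion Euler–Poisson system with Boltzmann electrons, Guelmame, Hmidi, Houamed and Rousset [GHHR] obtained a corner wave as a subsequential limit along a global branch.

### New results

**Theorem 1 (classification).** *If $c\in[a,b]$, every traveling layer is flat. For $c\notin[a,b]$, the continuous function $L_*(A,B)$ defined by quadratures in (18) has the following properties.*

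**(a)** *A non-flat traveling layer with data $(a,b,c)$ and minimal period $L$ exists if and only if*
$$
L_*(A,B)\le L<2\pi\sqrt{AB}.
$$
*It is unique up to translation. Normalize it so that $v_+-v_-$ is maximal at $0$. Then $v_\pm$ are even and strictly monotone on $[0,L/2]$.*

**(b)** *One has*
$$
\frac{4\pi}{3}\sqrt{AB}<L_*(A,B)<6\sqrt{AB}.
$$
*Both constants are sharp: they are the limits of $L_*/\sqrt{AB}$ as $A/B\to1$ and as $A/B\to0$, respectively.*

**(c)** *For $L>L_*$, the boundaries avoid the line $v=c$ and are jointly real-analytic in $(x,a,b,c,L)$. The profiles $v_\pm(L\,\cdot)$ depend continuously on the parameters, in the uniform norm, on the closed range $L_*\le L\le2\pi\sqrt{AB}$. The upper endpoint corresponds to the flat strip.*

**(d)** *For $L=L_*$, the layer is a corner wave. The function $u=\min_\pm|v_\pm-c|$ vanishes exactly on $L\mathbb Z$, is analytic and strictly concave on $(0,L)$, and satisfies*
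$$
u'(0\pm)=\pm\sqrt{\ell^{-1}\max(v_+-v_-)-1}\ne0.
$$
*The other boundary is $C^2$ but not $C^3$.*

In particular, up to translation, the number of non-flat electron-states with data $(a,b,c)$ is exactly
$$
\lfloor 1/L_*\rfloor-\big\lfloor 1/(2\pi\sqrt{AB})\big\rfloor .
$$
It is zero if $AB\ge 9/(16\pi^2)$. It is asymptotic to $(\frac16-\frac1{2\pi})(AB)^{-1/2}$ as $c$ approaches $[a,b]$.

Now fix $m\ge1$ and put $k=2\pi m$. Each family of [R1] is a line in the wedge $0<A<B$:

| Case in [R1, Theorem 1.1] | Fixed quantity | Parameter |
|---|---|---|
| (i) | $\ell$ | $A$ |
| (ii)(b), (iii)(b) | $A<1/k$ | $B$ |
| (ii)(a), (iii)(a) | $p=B>1/k$ | $A$ |
| (iv) | $p=(A+B)/2>1/k$ | $A$ |

On each line, $AB$ increases with the parameter. The *primary branch* consists of the analytic layers of minimal period $1/m$ over the largest open parameter interval that starts at $k^2AB=1$ and on which such layers exist.

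**Theorem 2 (global branches).**

**(a)** *Each primary branch is a real-analytic graph over its parameter, lies in $\{k^2AB>1\}$, and extends the local curve of [R1]. Up to translation, it has no fold or secondary bifurcation, and it never returns to a flat strip or closes into a loop.*

**(b)** *If $\ell$ or $A$ is fixed, the branch ends in a corner wave at a finite parameter value. There is no non-flat layer of minimal period $1/m$ at any other point of the line.*

**(c)** *There are universal constants $\pi/3<\theta_0<\theta_1<3/2$, defined in (20), with the following property. Put $\theta=\theta_0$ if $p=(A+B)/2$ is fixed, and $\theta=\theta_1$ if $p=B$ is fixed.*

- *If $kp\ge\theta$, the primary branch ends in a corner wave.*
- *If $1<kp<\theta$, it continues until $\ell\to0$, and the boundaries collide. Both functions $|v_\pm-c|$ converge uniformly to the function $w(x)$ whose graph is the trochoid*
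$$
kx=\vartheta-\varepsilon\sin\vartheta,\qquad kw=1-\varepsilon\cos\vartheta,\qquad \varepsilon=\sqrt{2(kp-1)}.
$$
- *If $\theta<kp<3/2$, the family contains a second analytic branch, which joins a corner wave to this trochoid. Between the two branches lies a parameter interval with no layer of minimal period $1/m$.*

The trochoid is the classical cold plasma wave [D]. Part (a) also corrects a sign in the 2023 version of [R1, Theorem 1.1(iv)]: the width decreases along the branch for both signs of $c$. We do not count the detached branches, although Theorem 1 decides existence at every parameter value.

The continuation in [R1] takes place in the space $X^{s,\sigma}_m$, with $s>3/2$ and $\sigma>0$. It consists of pairs $(v_+-b,\,v_--a)$ of series $\sum_{j\ge1}r_j\cos(2\pi jmx)$ with $\sum j^{2s}r_j^2e^{4\pi\sigma j}<\infty$.

**Theorem 3 (radius of analyticity).** *For $L_*<L<2\pi\sqrt{AB}$, the largest strip $|\operatorname{Im}x|<d$ to which both boundaries extend holomorphically is given by (21). If $L=1/m$, the layer belongs to $X_m^{s,\sigma}$ if and only if $\sigma<md$. At a corner wave, $d\to0$.*

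So every branch that ends in a corner has a final segment outside $X_m^{s,\sigma}$, whatever $\sigma>0$ is chosen.

The proofs parametrize all layers by two numbers and show that the resulting two-dimensional period map is injective. The main steps are Lemma 5 and the analysis of corner waves in Section 4.

## 2. Parametrization of all layers

For $1\le\alpha<\mu$, set
$$
N(z)=1-z^{-4},\qquad P(z)=\int_\alpha^zN(\zeta)\,d\zeta,\qquad G(z)=\int_\alpha^z(\mu-\zeta)N(\zeta)\,d\zeta. \tag{2}
$$
The function $G$ has a unique zero $\beta>\mu$. It is positive on $(\alpha,\beta)$ and negative beyond $\beta$. The identity $G(\beta)=0$ says that $\mu$ is the mean of $z$ on $[\alpha,\beta]$ for the strictly increasing weight $N$. Hence
$$
\alpha+\beta<2\mu. \tag{3}
$$
Define
$$
T=2\int_\alpha^\beta\frac{N\,dz}{\sqrt{2G}},\qquad S=2\int_\alpha^\beta\sqrt{2G}\,dz,\qquad \Lambda=\mu^2T,\qquad \Omega=\mu^2+\frac ST. \tag{4}
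$$

Write $u_\pm=v_\pm-c$. The problem is invariant under translations, under Galilean shifts, and under the reflection $u_\pm(x)\mapsto-u_\mp(-x)$. These symmetries preserve $A$, $B$ and $L$.

**Proposition 4.** *Fix $\ell>0$. Up to these symmetries, the non-flat layers correspond bijectively to the pairs $1\le\alpha<\mu$. With $\lambda=\ell\mu/2$, the layer is even and is given on a half-period by*
$$
u_\pm=\lambda\Big(z\pm\frac1z\Big),\qquad x=\lambda\int_\alpha^z\frac{\zeta N(\zeta)}{\sqrt{2G(\zeta)}}\,d\zeta,\qquad \alpha\le z\le\beta. \tag{5}
$$
*This layer has $c<a$, and*
$$
2L/\ell=\Lambda(\alpha,\mu),\qquad (A+B)/\ell=\Omega(\alpha,\mu). \tag{6}
$$

*Proof.* Put $\psi=-\varphi$ and $\rho=(u_+-u_-)/\ell$. Then $\rho$ has mean $1$, $\psi''=\rho-1$, and $\psi\in W^{2,\infty}$. The function $F=\mathbf 1_{\{u_-(x)<\xi<u_+(x)\}}$ solves $\xi\,\partial_xF+\psi'\partial_\xi F=0$. Its moments against $1,\xi,\xi^2$ give, in distributions,
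$$
u_+^2-u_-^2=C,\qquad (u_+^3-u_-^3)'=3(u_+-u_-)\psi',\qquad (u_+^4-u_-^4)'=4C\psi', \tag{7}
$$
where $C$ is a constant. After a reflection, $C\ge0$. Since $u_+>u_-$, this gives $u_+\ge|u_-|$.

Suppose $C=0$. Then $u_-=-u_+$, and $u_+^3$ is Lipschitz by (7). So $\rho$ is continuous and $\psi\in C^2$. Near a maximum point of $u_+$, (7) shows that $u_+^2/2-\psi$ is constant. Hence $\psi''\le0$ at that point, that is, $\max\rho\le1$. The layer is therefore flat.

So $C=4\lambda^2$ with $\lambda>0$. By the third identity in (7), we can normalize $\psi$ so that $u_-^2=2\psi$ and $u_+=\sqrt{2\psi+4\lambda^2}$. By the second, $u_-^3$ is continuous. Thus $u_-$ is continuous and $\psi\in C^2$.

Put $z=(u_++u_-)/(2\lambda)>0$ and $\mu=2\lambda/\ell$. Then
$$
u_\pm=\lambda(z\pm1/z),\qquad \rho=\mu/z,\qquad \psi=\tfrac12\lambda^2(z-1/z)^2.
$$
Translate so that $z$ attains its minimum $\alpha$ at $0$. As $\rho$ is non-constant with mean $1$, we have $\alpha<\mu$, so $\psi''(0)>0$. If $\alpha<1$, then $\psi$ would have a local maximum at $0$. Hence $\alpha\ge1$. It follows that $u_-\ge0$, that $\psi'(0)=0$, and that
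$$
\psi''=R(\psi)-1,\qquad R(\psi)=\ell^{-1}\big(\sqrt{2\psi+4\lambda^2}-\sqrt{2\psi}\big)=\mu/z. \tag{8}
$$
Since $d\psi/dz=\lambda^2zN$, the energy identity for (8) is
$$
\psi'^2=2\lambda^2G(z). \tag{9}
$$
So $\alpha\le z\le\beta$, and $\psi'$ vanishes only when $z\in\{\alpha,\beta\}$. At such points $\psi''\neq0$. Therefore $z$ moves monotonically back and forth between $\alpha$ and $\beta$, and (9) gives (5). This argument includes $\alpha=1$, where $R$ is not Lipschitz.

Conversely, (5) defines a periodic $C^2$ solution $\psi=u_-^2/2$ of (8). In particular $\rho$ has mean $1$. The functions $u_\pm$ are absolutely continuous and satisfy $u_\pm u_\pm'=\psi'$. For a test function $\phi(x,\xi)$,
$$
\iint F\,(\xi\phi_x+\psi'\phi_\xi)\,d\xi\,dx=\sum_\pm\pm\int(\psi'-u_\pm u_\pm')\,\phi(x,u_\pm)\,dx=0.
$$
So (5) is a traveling layer. The mean of $u_-$ is positive, so $c<a$.

Finally, define $\tau$ by $dx=\lambda z\,d\tau$. On the increasing half-period, $d\tau=N\,dz/\sqrt{2G}$, so the period in $\tau$ is $T$. Also $(\mu-z)\,d\tau=d\sqrt{2G}$ there. Hence, integrating by parts for the second identity,
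$$
\int_0^T(z-\mu)\,d\tau=0,\qquad \int_0^T(z-\mu)^2d\tau=S. \tag{10}
$$
Thus $L=\lambda\mu T$ and $(A+B)/2=L^{-1}\lambda^2\int_0^Tz^2d\tau=\ell\,\Omega/2$. This is (6). ∎

### Dependence on the parameters

Let $D=\{1\le\alpha\le\mu,\ \mu>1\}$. For $z\ge1$ and $\mu>1$, put
$$
n(z,\mu)=\Big(2\int_0^1sN\big(\mu+s(z-\mu)\big)\,ds\Big)^{1/2}\in(0,1),\qquad \eta(z,\mu)=(z-\mu)\,n(z,\mu).
$$
Then $\eta^2/2=\int_\mu^z(\zeta-\mu)N(\zeta)\,d\zeta$ and $\partial_z\eta=N/n$. Define $z(\vartheta)\ge1$ by
$$
\eta(z,\mu)=\eta(\alpha,\mu)\cos\vartheta .
$$
This function is jointly continuous in $\vartheta$ and $(\alpha,\mu)\in D$, and is analytic for $\alpha>1$. We have $2G=\eta(\alpha,\mu)^2\sin^2\vartheta$, so $d\tau=n\,d\vartheta$. Consequently
$$
T=\int_0^{2\pi}\!n\,d\vartheta,\quad S=\int_0^{2\pi}\!(z-\mu)^2n\,d\vartheta,\quad \frac xL=\frac1{\mu T}\int_0^\vartheta\! zn\,d\vartheta',\quad \frac{u_\pm}L=\frac{z\pm1/z}{\mu T}. \tag{11}
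$$
So $T,S,\Lambda,\Omega$ and the rescaled profiles are continuous on $D$ and analytic for $\alpha>1$. On the diagonal the profile is flat, and
$$
\Lambda(\mu,\mu)=2\pi\sqrt{\mu^4-1},\qquad \Omega(\mu,\mu)=\mu^2. \tag{12}
$$

As $\mu\to\infty$, we have $n\to1$ uniformly in $z\ge1$, because $\mu+s(z-\mu)\ge1+(1-s)(\mu-1)$. Suppose also that $\alpha/\mu\to1-\varepsilon$, with $0\le\varepsilon\le1$. Then $z/\mu\to1-\varepsilon\cos\vartheta$ uniformly, and (11) gives
$$
\frac{2\pi\Omega}\Lambda\to1+\frac{\varepsilon^2}2,\qquad \frac{2\pi x}L\to\vartheta-\varepsilon\sin\vartheta,\qquad \frac{2\pi u_\pm}L\to1-\varepsilon\cos\vartheta, \tag{13}
$$
uniformly in $\vartheta\in[0,2\pi]$.

## 3. Monotonicity of the period in both variables

**Lemma 5.** *For $1<\alpha<\mu$, one has $\partial_\mu T>0$ and $\partial_\alpha T>0$.*

The second inequality is an instance of Schaaf's criterion [S]. In the first, the equilibrium moves while a turning point stays fixed. We prove both by one argument.

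*Proof.* Let dots denote $\tau$-derivatives, and put $Y=z+\frac13z^{-3}$ and $\tau_1=T/2$. On $[0,\tau_1]$,
$$
\dot Y=\sqrt{2G(z)},\qquad \ddot Y=\mu-z.
$$
The linearized operator is $\mathcal M=\partial_\tau^2+1/N(z(\tau))$. It annihilates $\dot Y$, which has consecutive zeros at $0$ and $\tau_1$.

Let $h$ solve $\mathcal Mh=0$ with $h(\tau_1)=1$ and $\dot h(\tau_1)=0$. By Sturm's separation theorem, $h$ has exactly one zero $\tau_0$ in $(0,\tau_1)$. It is negative before $\tau_0$ and positive after. Put $z_0=z(\tau_0)$. For any $g$ with $\dot g(0)=0$,
$$
\int_0^{\tau_1}h\,\mathcal Mg\,d\tau=\dot g(\tau_1)+\dot h(0)\,g(0). \tag{14}
$$

Differentiate the condition $\dot Y(\tau_1)=0$ with respect to a parameter. This gives $(\beta-\mu)\,\partial\tau_1=\dot g(\tau_1)$, where $g=\partial Y$ and $\dot g(0)=0$. For $\partial=\partial_\mu$, we have $\mathcal Mg=1$ and $g(0)=0$. For $\partial=\partial_\alpha$, we have $\mathcal Mg=0$ and $g(0)=N(\alpha)$. Also $\dot h(0)=\int_0^{\tau_1}h/N\,d\tau$. So (14) yields
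$$
(\beta-\mu)\,\partial_\mu\tau_1=\int_0^{\tau_1}h\,d\tau,\qquad (\beta-\mu)\,\partial_\alpha\tau_1=-N(\alpha)\int_0^{\tau_1}\frac hN\,d\tau .
$$
It remains to show that $\int h>0>\int h/N$.

Apply (14) to $g_1=Y-Y(0)=P(z)$ and $g_2=\dot Y^2/2=G(z)$. The boundary terms vanish, so $\int hF_1=\int hF_2=0$, where
$$
F_1=\mathcal Mg_1=\mu-z+\frac PN,\qquad F_2=\mathcal Mg_2=(\mu-z)^2-\frac GN.
$$

As a function of $z$, $F_1$ is strictly decreasing, because $F_1'=-PN'/N^2$. Since $N$ is concave and positive, $P(\beta)\ge\frac12(\beta-\alpha)N(\beta)$. By (3),
$$
F_1(\beta)\ge\mu-\tfrac12(\alpha+\beta)>0.
$$
Hence $F_1(z_0)>0$. The sign pattern of $h$ gives $0=\int hF_1<F_1(z_0)\int h$. So $\int h>0$.

Next put
$$
\kappa=\frac{N'(\mu)}{3N(\mu)},\qquad \Phi=N\,(F_1+\kappa F_2),\qquad \Gamma(z)=z+\frac{3N(z)}{N'(z)}.
$$
We have $(NF_1)'=(\mu-z)N'$ and $(NF_2)'=(\mu-z)\big((\mu-z)N'-3N\big)$. Therefore
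$$
\Phi'(z)=\kappa N'(z)\,(\mu-z)\big(\Gamma(\mu)-\Gamma(z)\big).
$$
The function $\Gamma$ is strictly increasing, so $\Phi$ is strictly increasing. Since $\Phi(\alpha)>0$, we have $\Phi(z_0)>0$. Now $0=\int(h/N)\,\Phi>\Phi(z_0)\int h/N$. So $\int h/N<0$. ∎

By continuity, $T$ is nondecreasing in each variable on all of $D$. Hence, for every $\alpha\ge1$, the function $\Lambda(\alpha,\cdot)$ increases strictly from $2\pi\sqrt{\alpha^4-1}$ to $\infty$. For $\alpha=1$, the lower limit follows from $\Lambda(1,\mu)\le\Lambda(\mu,\mu)$ and (12).

## 4. The corner waves

In this section $\alpha=1$. Write $\Lambda_*(\mu)=\Lambda(1,\mu)$, $\Omega_*(\mu)=\Omega(1,\mu)$, and
$$
U=z-\frac1z,\qquad q=3z^2+2z+1,\qquad u=u_-=\lambda U.
$$
Integration in (2) gives $P=(z-1)^2q/(3z^3)$ and
$$
G=\mu P-\frac{U^2}2=P\,(\mu-M),\qquad M=\frac{U^2}{2P}=\frac{3z(z+1)^2}{2q}.
$$
Thus $M=1$ at $z=1$ and $M=\mu$ at $z=\beta$. Differentiation gives
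$$
\frac{dM}{dU}=\frac{3z^2(z+1)(3z+1)}{2q^2}\in\Big(0,\frac12\Big),\qquad \frac{d\log M}{d\log U}=1-\frac{2(2z+1)}q. \tag{15}
$$
The upper bound holds because $q^2-3z^2(z+1)(3z+1)=7z^2+4z+1$. The second expression increases strictly with $z$, because $q/(2z+1)=1+3z^2/(2z+1)$.

Since $\psi'=uu'$, (9) and (15) give, on $(0,L)$,
$$
u'^2=\frac\mu M-1,\qquad -u''=\frac1{3\ell H},\qquad H=\frac{(z+1)^3}{2(3z+1)}=1+\frac{(z-1)(z^2+4z+1)}{2(3z+1)}. \tag{16}
$$
So $u$ is strictly concave on $(0,L)$, and $u'(0\pm)=\pm\sqrt{\mu-1}$, where $\mu=\max\rho$. The function $u_+=\sqrt{2\psi+4\lambda^2}$ has the same regularity as $\psi$. It is $C^2$ but not $C^3$, since $\psi''=(u_+-u)/\ell-1$ has a corner. These layers therefore have the properties listed in Theorem 1(d).

At fixed $\mu$, changing $\ell$ rescales $x$ and $u_\pm$ by the same factor. In the next two proofs we may thus take $L=1$. Put $\omega(x)=x(1-x)$, and let $\nu$ be the probability measure $6\omega\,dx$ on $[0,1]$. Two integrations by parts give
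$$
A=\int_0^1u\,dx=\frac12\int_0^1(-u'')\,\omega\,dx=\frac1{36}\int\frac{d\nu}{\ell H}\le\frac1{36\,\ell}\qquad(L=1). \tag{17}
$$

**Lemma 6.** *As $\mu$ runs over $(1,\infty)$, the quantities $A/L$, $\Lambda_*$ and $\Omega_*$ increase strictly. Their ranges are $(0,\frac3{4\pi})$, $(0,\infty)$ and $(1,\infty)$.*

*Proof.* The claim for $\Lambda_*$ was proved in Section 3.

Take $L=1$ and regard $M$ as a function of $U$. Let $U_1$ solve $M(U_1)=\mu$, and let $u_1=\max u$. On $[0,\frac12]$, (16) reads
$$
u'=f_\mu(u/u_1),\qquad f_\mu(s)=\Big(\frac{M(U_1)}{M(sU_1)}-1\Big)^{1/2}.
$$
The function $f_\mu(s)$ decreases in $s$. For $0<s<1$ it increases strictly with $\mu$, because $U_1$ does and $d\log M/d\log U$ is strictly increasing.

From $\frac12=u_1\int_0^1ds/f_\mu(s)$, we see that $u_1$ increases with $\mu$. Hence the abscissa $\int_0^wdw'/f_\mu(w'/u_1)$ at which a given height $w>0$ is reached decreases strictly with $\mu$. So $u$ increases pointwise on $(0,1)$, and $A$ increases strictly.

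By (17), $A/L\le\Lambda_*/72\to0$ as $\mu\to1$. By (13) with $\varepsilon=1$, $A/L\to3/(4\pi)$ as $\mu\to\infty$. Finally, (6) gives $\Omega_*=1+\Lambda_*A/L$, which proves the claim for $\Omega_*$. ∎

We can now define the continuous function
$$
L_*(A,B)=\frac{B-A}2\;\Lambda_*\!\Big(\Omega_*^{-1}\Big(\frac{B+A}{B-A}\Big)\Big). \tag{18}
$$
By (6), it is the minimal period of the unique layer (5) with $\alpha=1$ and the given $A,B$. We also set
$$
\Theta_0(\mu)=\frac{2\pi\Omega_*}{\Lambda_*}=\frac{\pi(A+B)}L,\qquad \Theta_1(\mu)=\frac{2\pi(\Omega_*+1)}{\Lambda_*}=\frac{2\pi B}L.
$$

**Lemma 7.** *Every corner wave satisfies*
$$
\frac1{36}<\frac{AB}{L^2}<\frac9{16\pi^2}.
$$
*These bounds are the limits as $\mu\to1$ and $\mu\to\infty$, respectively. Moreover, if $r=1/\mu\le3/5$, then*
$$
\Theta_j(\mu)\le\frac{1+\frac12(1-r)^2+jr^2}{1-0.45\,r},\qquad j=0,1. \tag{19}
$$

*Proof. Lower bound.* Take $L=1$. We have $u/\ell=\mu U/2\ge MU/2=3(z-1)(z+1)^3/(4q)$. Also
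$$
6(3z+1)(z+1)^3-5q\,(z^2+4z+1)=z^2(3z^2-10z+12)+6z+1>0.
$$
With (16), these two facts give $\ell H<\ell+\frac45u$ on $(0,1)$.

The function $\Xi=\frac12\omega(\omega-\frac14)$ is nonpositive, vanishes at $0$ and $1$, and satisfies $-\Xi''=6\omega-\frac54$. By concavity of $u$,
$$
\int u\,d\nu-\frac54A=\int_0^1(-u'')\,\Xi\,dx\le0.
$$
Thus $\int\ell H\,d\nu<\ell+A=B$. Jensen's inequality in (17) gives $A>1/(36B)$.

*Proof of (19).* Let $G_0(z)=\frac12\big((\mu-1)^2-(z-\mu)^2\big)$. By (3), $G_0\ge0$ on $[1,\beta]$. Hence $G=NG_0-\int_1^zN'G_0\le NG_0$ there. By (4) and (10),
$$
S=\int_0^T\frac{2G}N\,d\tau\le(\mu-1)^2T-S.
$$
So $\Omega_*\le\mu^2+\frac12(\mu-1)^2$ for all $\mu>1$.

Next, (16) and the inequality $dU/dM>2$ give
$$
\lambda\mu T=L=2\lambda\int_0^{U_1}\sqrt{\frac M{\mu-M}}\,dU\ge4\lambda\mu\int_r^1\sqrt{\frac s{1-s}}\,ds.
$$
Thus $T\ge2\pi-4I(r)$, where $I(r)=\arcsin\sqrt r-\sqrt{r(1-r)}$. The function $I$ is convex, $I(0)=0$, and $I(3/5)<0.9-0.48=0.42$. For $r\le3/5$ we get $I(r)\le0.7\,r$, and so $T\ge2\pi(1-0.45\,r)$. The bounds on $\Omega_*$ and $T$ give (19).

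*Upper bound.* If $A\le\ell$, then $B\le2\ell$, and (17) gives $AB/L^2\le1/18<9/(16\pi^2)$.

If $A>\ell$, then $\Omega_*>3$. The bound on $\Omega_*$ forces $\mu>5/3$, so (19) applies. For $j=0$, its right side is below $3/2$ whenever $0<r<0.65$. Hence $\sqrt{AB}<(A+B)/2<3L/(4\pi)$.

*Limits.* As $\mu\to1$, we have $B/\ell=(\Omega_*+1)/2\to1$, while (17) gives $AB/L^2\le B/(36\ell)$. As $\mu\to\infty$, both $A/L$ and $B/L$ tend to $3/(4\pi)$ by (13). ∎

## 5. Proof of Theorem 1

By Proposition 4, every non-flat layer has $c\notin[a,b]$. It remains to invert the map $(\Lambda,\Omega)$.

Fix $\Lambda_0>0$, and define $\mu_0>1$ by $2\pi\sqrt{\mu_0^4-1}=\Lambda_0$. By Section 3, the level set $\{\Lambda=\Lambda_0\}\subset D$ is a continuous graph $\mu=\mu(\alpha)$ over $1\le\alpha\le\mu_0$, with $\mu(\mu_0)=\mu_0$. For $1<\alpha<\mu_0$, Lemma 5 gives
$$
\mu'(\alpha)=-\partial_\alpha\Lambda/\partial_\mu\Lambda<0.
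$$

For $z>\alpha$, the function $G$ decreases with $\alpha$ and increases with $\mu$. So $S=2\int_\alpha^\infty\sqrt{2\max(G,0)}\,dz$ is nonincreasing in $\alpha$ and nondecreasing in $\mu$. On the level set,
$$
\Omega=\mu^2\,(1+S/\Lambda_0).
$$
Along the graph, the first factor has negative derivative and the second is nonincreasing. Hence $d\Omega/d\alpha<0$ along the graph. This proves that $(\Lambda,\Omega)$ is injective on $D$ and has nonzero Jacobian for $1<\alpha<\mu$.

The endpoint values of $\Omega$ on the level set show that the image of $\{1\le\alpha<\mu\}$ is exactly the region
$$
\sqrt{1+\Lambda^2/(4\pi^2)}<\Omega\le\Omega_*\big(\Lambda_*^{-1}(\Lambda)\big),\qquad \Lambda>0.
$$
By (6), $\Omega^2-1=4AB/\ell^2$, so the left inequality says $L<2\pi\sqrt{AB}$. By Lemma 6, the right inequality says $L\ge L_*(A,B)$, with equality exactly when $\alpha=1$. This proves (a), and (d) follows from Section 4.

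Part (b) is Lemma 7, since $A/B=(\Omega_*-1)/(\Omega_*+1)$ increases from $0$ to $1$ with $\mu$.

For (c), $L>L_*$ means $\alpha>1$, so $u_\pm>0$ in (5). Analyticity follows from (11) and the analytic inverse function theorem. By (3) and (10),
$$
\mu^2\le\Omega\le\mu^2+(\mu-1)^2 .
$$
So the continuous injection $(\Lambda,\Omega):D\to(0,\infty)\times(1,\infty)$ is proper. Its inverse is therefore continuous, and (11) gives continuity of the profiles on the closed range. ∎

## 6. Proof of Theorem 2

By Theorem 1, non-flat analytic layers of minimal period $1/m$ exist exactly on
$$
\mathcal R=\{(A,B):\ k^2AB>1,\ L_*(A,B)<1/m\}.
$$
Corner waves of that minimal period exist exactly on the curve $\mathcal K=\{L_*=1/m\}$. By Theorem 1(b), $L_*<1/m$ when $k^2AB\le\pi^2/9$, and $L_*>1/m$ when $k^2AB\ge9/4$.

Each of the four lines therefore enters $\mathcal R$ at $k^2AB=1$, before any intersection with $\mathcal K$. It stays in $\mathcal R$ until it first meets $\mathcal K$ or reaches the edge $A=B$ of the wedge. In the first case, the profiles converge uniformly to the corner wave, by Theorem 1(c).

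**(a)** The branch is an analytic graph by Theorem 1(c). Hence it has no fold or loop, and it meets $k^2AB=1$ only at its starting point.

The nontrivial solutions on the local curve of [R1] have period $1/m$ and a nonzero $m$-th Fourier coefficient. So their minimal period is $1/m$. By uniqueness, they are the two even translates of the layers on our branch.

To exclude secondary bifurcation, suppose that non-flat electron-states of minimal periods $1/j_i$ converge uniformly, together with their data, to a point of the branch. The limit has a nonzero $m$-th Fourier coefficient, since it is even and strictly monotone on a half-period. So $j_i$ divides $m$ for large $i$. Along a subsequence with $j_i=j$, Theorem 1(c) shows that the limit is flat or has minimal period $1/j$. Thus $j=m$. By uniqueness, the approximating solutions in the family are translates of layers on the branch.

**(b)** The curve $\mathcal K$ is parametrized by $\mu\in(1,\infty)$. By Lemma 6, along it $\ell=2/(m\Lambda_*)$ decreases strictly from $\infty$ to $0$, and $kA$ increases strictly from $0$ to $3/2$. So each line with $\ell$ fixed, or with $A<1/k$ fixed, meets $\mathcal K$ exactly once.

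On these lines $AB\to\infty$, so eventually $L_*>1/m$. By continuity, $L_*>1/m$ everywhere beyond the intersection.

**(c)** On $\mathcal K$ we have $k(A+B)/2=\Theta_0(\mu)$ and $kB=\Theta_1(\mu)$. Both functions tend to $\infty$ as $\mu\to1$ and to $3/2$ as $\mu\to\infty$. By (19), both are strictly below $3/2$ for $\mu\ge5$. Hence the minima
$$
\theta_j=\min_{\mu>1}\Theta_j(\mu),\qquad j=0,1, \tag{20}
$$
exist and are below $3/2$. By Lemma 7, $\Theta_1>\Theta_0>2\pi\sqrt{AB}/L>\pi/3$. So $\pi/3<\theta_0<\theta_1<3/2$.

The range of $\Theta_j$ is $[\theta_j,\infty)$. Our line therefore meets $\mathcal K$ if and only if $kp\ge\theta$. This proves the first assertion.

If $1<kp<\theta$, the branch continues until $\ell\to0$. Then $\Lambda=2/(m\ell)\to\infty$. Since $T<2\pi$, also $\mu\to\infty$. Let $1-\varepsilon$ be any limit point of $\alpha/\mu$. By (6) and (13), $kp=1+\varepsilon^2/2$. This determines $\varepsilon$, and (13) gives uniform convergence to the trochoid.

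Finally, let $\theta<kp<3/2$. Choose $(A_1,B_1)\in\mathcal K$ at which the relevant minimum in (20) is attained, and put $\delta=p-\theta/k>0$. The point $(A_1+\delta,B_1+\delta)$ lies on our line. It has the same $\ell$ as $(A_1,B_1)$ and a larger $A$. By the proof of (b), $L_*>1/m$ at this point, and hence nearby.

As the line approaches $A=B=p$, Theorem 1(b) gives $L_*\to4\pi p/3<1/m$. So the line has a last intersection with $\mathcal K$, beyond $(A_1+\delta,B_1+\delta)$, and it lies in $\mathcal R$ afterwards. This segment is the second branch. Its limit as $\ell\to0$ is identified as in the case $kp<\theta$. ∎

## 7. Proof of Theorem 3

Here $1<\alpha<\mu$. We claim that
$$
d=\lambda\int_1^\alpha\frac{zN(z)}{\sqrt{-2G(z)}}\,dz. \tag{21}
$$
The function $R$ in (8) can be written as
$$
R(\psi)=\frac1\ell\int_0^{2\lambda^2}(2\psi+2e)^{-1/2}\,de .
$$
It is decreasing on $(0,\infty)$ and holomorphic for $\operatorname{Re}\psi>0$. In that half-plane, $|R(\psi)|\le R(\operatorname{Re}\psi)\le\mu$.

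For each real $x$, solve
$$
\partial_y^2\Psi=1-R(\Psi),\qquad \Psi(x,0)=\psi(x),\qquad \partial_y\Psi(x,0)=i\psi'(x).
$$
The function $\chi(y)=\Psi(0,y)$ is real. It decreases for $y>0$, with $\chi''\le1-\mu/\alpha<0$. So it reaches $0$, with nonzero slope, at some
$$
y=d\le\frac{\lambda(\alpha-1/\alpha)}{\sqrt{\mu/\alpha-1}}. \tag{22}
$$
Write $\chi=\frac12\lambda^2(z-1/z)^2$ with $1\le z\le\alpha$. The energy identity is $\chi'^2=-2\lambda^2G(z)$, so this value of $d$ is the integral (21).

Fix $x$ and put $X(y)=\operatorname{Re}\Psi(x,y)$. Then $X(0)\ge\chi(0)$ and $X'(0)=\chi'(0)=0$. On compact intervals where $X$ and $\chi$ are positive,
$$
(\chi-X)''\le R(X)-R(\chi)\le C\max(\chi-X,0).
$$
Gronwall's inequality gives $X\ge\chi$. Since $R$ is bounded, $\Psi$ exists and has positive real part for $0\le y<d$. By conjugation, the same holds for $|y|<d$.

The function $\partial_y\Psi-i\partial_x\Psi$ solves the linearized equation in $y$, and its initial data vanish by (8). So it is zero, and $\Psi$ is holomorphic in $x+iy$. Hence $u_-=\sqrt{2\Psi}$ and $u_+=\sqrt{2\Psi+4\lambda^2}$ are holomorphic in the strip $|y|<d$. On the other hand,
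$$
|u_-'(iy)|=\frac{|\chi'(y)|}{\sqrt{2\chi(y)}}\to\infty\qquad\text{as }y\uparrow d .
$$
So the strip is maximal.

Let $L=1/m$. If $\sigma<md$, Cauchy estimates show that the layer belongs to $X^{s,\sigma}_m$. Conversely, suppose it belongs to $X_m^{s,\sigma}$. Since $s>3/2$, the Cauchy–Schwarz inequality gives $\sum j|r_j|e^{2\pi\sigma j}<\infty$. Then $u_-'$ is bounded on the strip $|y|<\sigma/m$, which forces $\sigma<md$.

Finally, as a corner wave is approached, $\alpha\to1$, $\lambda$ stays bounded, and $\mu$ tends to a limit greater than $1$. By (22), $d\to0$. ∎

## References

[BF] P. Bertrand, M. R. Feix, *Non linear electron plasma oscillation: the "water bag model"*, Phys. Lett. A 28 (1968), 68–69.

[C] T. P. Coffey, *Breaking of large amplitude plasma oscillations*, Phys. Fluids 14 (1971), 1402–1406.

[D] J. M. Dawson, *Nonlinear electron oscillations in a cold plasma*, Phys. Rev. 113 (1959), 383–387.

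[GHHR] B. Guelmame, T. Hmidi, H. Houamed, F. Rousset, *Singular traveling waves for the Euler–Poisson system*, arXiv:2604.14997.

[GP1] A. Geyer, D. E. Pelinovsky, *Spectral stability of periodic waves in the generalized reduced Ostrovsky equation*, arXiv:1606.05075.

[GP2] A. Geyer, D. E. Pelinovsky, *Linear instability and uniqueness of the peaked periodic wave in the reduced Ostrovsky equation*, arXiv:1804.03788.

[NRS] P. Noble, L. M. Rodrigues, C. Sun, *Spectral instability of small-amplitude periodic waves of the electronic Euler–Poisson system*, arXiv:2210.10118.

[R1] E. Roulley, *Local and global bifurcation of electron-states*, arXiv:2309.11260.

[R2] E. Roulley, *Ions-electrons-states for the two-component Vlasov–Poisson equation*, arXiv:2602.09293.

[S] R. Schaaf, *A class of Hamiltonian systems with increasing periods*, J. Reine Angew. Math. 363 (1985), 96–109.
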